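\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hb}[1]{\overline{\mathcal{#1}}}
\newcommand{\hdeg}{\widehat{\deg}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Summability of the drops of dynamical degrees under reduction and specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective variety over a number field, and let $\lambda(f)$ be its largest dynamical degree. By a theorem of Xie, the dynamical degrees of the reductions $f_{\mathfrak p}$ converge to those of $f$. We study the speed of this convergence.

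We prove that $\sum_{\mathfrak p}(\lambda(f)-\lambda(f_{\mathfrak p}))^{\kappa}\log N\mathfrak p$ converges for every $\kappa>1$, and also for $\kappa=1$ when $f$ is cohomologically hyperbolic. Every other dynamical degree satisfies an estimate of the same form with an explicit exponent.

The same results hold for one-parameter families in characteristic zero, where they make a conjecture of Silverman and Call quantitative. Finally, we construct families showing that the exponent $1$ cannot be lowered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

Let $X$ be a projective variety of dimension $d\geq 1$ with an ample line bundle $H$, and let $f:X\dashrightarrow X$ be a dominant rational map. For $0\leq k\leq d$ we put $\deg_k(f)=(H^{d-k}\cdot f^*H^k)$, computed on the graph of $f$. The \emph{dynamical degrees} of $f$ and their maximum are
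\[
\lambda_k(f)=\lim_{n\to\infty}\deg_k(f^n)^{1/n},\qquad \lambda(f)=\max_{0\leq k\leq d}\lambda_k(f).
\]
These limits exist, are birational invariants, and form a log-concave sequence. We refer to Dinh and Sibony \cite{DS05} over $\mb C$, and to Truong \cite{Tru20} and Dang \cite{Dan20} over arbitrary fields. The number $\log\lambda(f)$ is the algebraic counterpart of the topological entropy. The map is called \emph{cohomologically hyperbolic} if the maximum is attained by exactly one $k$.

Dynamical degrees cannot increase when $f$ is reduced modulo a prime or specialized in a family, but they can decrease infinitely often. In \cite[Section 4.3]{Xie15}, Xie observed that the birational map
\begin{equation}\label{XieEx}
[x:y:z]\mapsto[xy:xy-2z^2:yz+3z^2]
\end{equation}
has $\lambda_1=2$ over $\mb Q$, while all its reductions have $\lambda_1<2$. Silverman and Call \cite[Conjecture 1]{SC18} conjectured that, in a family, the parameters at which $\lambda_1$ drops by at least a given $\varepsilon>0$ are not Zariski dense. The arithmetic version, whether $\lambda_1(f_p)\to\lambda_1(f)$ as $p\to\infty$, was asked in \cite[Question 14.10]{BIJ19}. Xie settled both in \cite{Xie24}, by proving that all dynamical degrees are lower semicontinuous in the Zariski topology.

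Semicontinuity leaves open the quantitative problem: how many primes, or parameters, can lower a dynamical degree by $\varepsilon$? In this paper we give a polynomial bound for every dynamical degree of every dominant rational map. For $\lambda(f)$ in one-parameter families we determine the best general exponent.

\subsection{Definitions and main results}
Throughout the paper, $(K,B)$ is of one of the following two types.
\begin{itemize}
\item $K$ is a number field and $B=\Spec O_K$. For a closed point $b=\mathfrak p$ we put $\deg b=\log N\mathfrak p$.
\item $K$ is the function field of a smooth projective curve $B$ over an algebraically closed field of characteristic zero. For a closed point $b$ we put $\deg b=1$.
\end{itemize}
Let $X$ be a geometrically integral projective variety over $K$, and let $f$ be a dominant rational self-map defined over $K$. After choosing a model over $B$, we get a dominant rational self-map $f_b$ of the fiber $X_b$ for all but finitely many closed points $b$. All sums over $b$ run over these points. Another model changes only finitely many terms, so it does not affect the statements below.

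Our main result concerns the largest dynamical degree.

\begin{thm}[Corollary \ref{CorMax} and Theorem \ref{Hyp2}]\label{Main}
For every $\kappa>1$, we have
\[
\sum_b\big(\lambda(f)-\lambda(f_b)\big)^{\kappa}\deg b<\infty .
\]
If $f$ is cohomologically hyperbolic, then the series also converges for $\kappa=1$.
\end{thm}

For instance, the map \eqref{XieEx} satisfies $\sum_p(2-\lambda_1(f_p))\log p<\infty$. Over function fields, the threshold $1$ is optimal already for maps of the plane.

\begin{thm}[Theorem \ref{Sharp2}]\label{Sharp}
For every $0<\kappa<1$, there is a cohomologically hyperbolic self-map $f$ of $\mb P^2$ over $\mb C(t)$ such that
\[
\sum_{b}\big(\lambda(f)-\lambda(f_b)\big)^{\kappa}=\infty .
\]
\end{thm}

To treat the remaining dynamical degrees, we attach an exponent to each of them. We write $\lambda_k=\lambda_k(f)$.

\begin{definition}\label{DefKappa}
An integer $1\leq k\leq d-1$ is a \emph{break} of $f$ if $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$. For a break $k$, we put
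\[
\theta_k=\frac{\sqrt{\lambda_{k-1}\lambda_{k+1}}}{\lambda_k},\qquad
R_k=\frac{\max\{\lambda_{k-1},\lambda_k,\lambda_{k+1}\}}{\lambda_k},\qquad
\kappa_k=1+\frac{\log R_k}{\log(1/\theta_k)} .
\]
We put $\kappa_0=\kappa_d=1$. For any other $k$, we put $\kappa_k=\max\{\kappa_i,\kappa_j\}$, where $i<k<j$ are the nearest integers which are breaks or belong to $\{0,d\}$.
\end{definition}

\begin{thm}[Theorem \ref{All2}]\label{All}
For every $0\leq k\leq d$ and every $\kappa>\kappa_k$, we have
\[
\sum_b\big(\lambda_k(f)-\lambda_k(f_b)\big)^{\kappa}\deg b<\infty .
\]
\end{thm}

Over a number field these theorems give a speed of convergence in Xie's theorem.

\begin{cor}\label{CorRate}
Let $K$ be a number field and $\kappa>\kappa_k$. Then
\[
\lambda_k(f)-\lambda_k(f_{\mathfrak p})=o\big((\log N\mathfrak p)^{-1/\kappa}\big)\qquad\text{as }N\mathfrak p\to\infty,
\]
and $\lambda_k(f)-\lambda_k(f_{\mathfrak p})\leq (N\mathfrak p)^{-1/\kappa}$ for a set of primes of natural density one. The same holds for $\lambda(f)-\lambda(f_{\mathfrak p})$ with any $\kappa>1$, and with $\kappa=1$ if $f$ is cohomologically hyperbolic.
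\end{cor}

Indeed, the terms of a convergent series tend to zero. Moreover, a prime with $T/2<N\mathfrak p\leq T$ which violates the second bound contributes at least $T^{-1}\log(T/2)$ to the series, so there are $o(T/\log T)$ such primes. We do not prove that the exponent $1$ is optimal over number fields, nor that $\kappa_k$ is optimal when it exceeds $1$.

The starting point of the proofs is the inequality
\[
\sum_b\big(\deg_k(f^n)-\deg_k(f_b^n)\big)\deg b\leq a\sum_{j=0}^{n-1}\big(\hb H^{d-k}\cdot (f^j)^*\hb H\cdot (f^n)^*\hb H^k\big),
\]
where $\hb H$ is a model of $H$ and $a$ does not depend on $n$. We estimate its right side by Song's high-codimensional version of Yuan's inequality and his method of twisting metrics \cite{Son23}. To pass from finitely many iterates to dynamical degrees, we need asymptotics of $\deg_k(f_b^n)$ which are uniform in $b$. For a single map, exact asymptotics at a break are due to Boucksom, Favre and Jonsson \cite{BFJ08} for surfaces, to Dang and Favre \cite{DF21} for $k=1$, and to Hu \cite{Hu26} in general. Our uniform version uses the Hodge index theorem in the manner of Hu and Jiang \cite{HJ26} and Hu \cite{Hu26}. The case $\kappa=1$ requires in addition a perturbation argument of the kind introduced for equidistribution by Szpiro, Ullmo and Zhang \cite{SUZ97} and by Yuan \cite{Yua08}.

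Series of a related nature occur in the work of Jonsson and Reschke \cite{JR18} and of Gauthier and Vigny \cite{GV23}. For birational maps over number fields which have a suitable stable model, they bound the recurrence of indeterminacy loci by global heights. We need neither birationality nor a stable model.

\subsection{Organization of the paper}
In Section \ref{SecVert}, we bound the multiplicities of the vertical components of iterated graphs and obtain the inequality displayed above.

In Section \ref{SecUnif}, we prove the uniform asymptotics of the degrees of $f_b^n$.

In Section \ref{SecMixed}, we estimate mixed arithmetic degrees, and we deduce Theorem \ref{All} and the first assertion of Theorem \ref{Main}.

In Section \ref{SecHyp}, we reach the exponent $1$ for cohomologically hyperbolic maps.

In Section \ref{SecSharp}, we construct the families of Theorem \ref{Sharp}.

\subsection{Notation and Terminology}\label{Notation}

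\textbf{1.} A \emph{model} is an integral scheme of dimension $d+1$, flat and projective over $B$. Over a number field, an overlined letter $\hb N$ denotes a Hermitian line bundle on a model, and intersection numbers are arithmetic ones, as in \cite{BGS94}. Over a function field, it denotes an ordinary line bundle, and conditions on metrics are to be ignored. In both cases $N$ is the underlying class on a fiber over $B$, which is the generic fiber unless otherwise stated. We write tensor products additively.

\textbf{2.} We call $\hb N$ \emph{nef} if its curvature is semipositive and its degree on each one-dimensional integral closed subscheme is nonnegative. Intersection numbers of nef classes on integral closed subschemes are nonnegative; see \cite{Zha95} and \cite{Mor14}. A section is \emph{small} if its norm is everywhere at most $1$.

\textbf{3.} We denote by $\hb F$ the pull-back of a class of degree one on $B$. Over a number field, $t\hb F$ is the trivial bundle with $\|1\|=e^{-t/[K:\mb Q]}$. The class $\hb F$ is nef, and
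\[
(\hb F\cdot\hb N_1\cdots\hb N_d)=(N_1\cdots N_d),\qquad \hb F^2=0 .
\]
Vertical Cartier divisors carry the trivial metric. The fiber over $b$ is numerically equivalent to $(\deg b)\hb F$. A prime divisor $V$ in this fiber has intersection number $(N_1\cdots N_d\cdot V)\deg b$ with $\hb N_1,\ldots,\hb N_d$. Note that $\deg b\geq\log 2$.

\textbf{4.} When a dominant rational self-map $g$ is fixed, we write $H_j=(g^j)^*H$ and $\hb H_j=(g^j)^*\hb H$. These are nef classes on any birational model where $g^j$ becomes a morphism. By the projection formula, adding $m$ to all indices multiplies an intersection number of such classes by $\lambda_d(g)^m$.

\textbf{5.} The letter $C$ denotes a positive constant which may change from line to line. Neither $C$ nor an implied constant depends on $b$ or on the number of iterations.

\section{Vertical components of iterated graphs}\label{SecVert}

A birational map over $K$ induces a birational map on all but finitely many fibers. By resolution of singularities, we may therefore assume that $X$ is smooth. Fix an embedding $X\subset\mb P^M_K$, let $H=\mc O(1)|_X$, and let $\mc X$ be the closure of $X$ in $\mb P^M_B$. Write
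\[
f=[\sigma_0:\cdots:\sigma_M],
\]
where the $\sigma_i$ are forms of degree $a\geq1$. Over a number field we take their coefficients in $O_K$ and put $\Delta=0$. Over a function field we take them in $H^0(B,\mc O(\Delta))$, for an effective divisor $\Delta$.

We discard finitely many points of $B$, so that each remaining $b$ lies outside the support of $\Delta$, the fiber $X_b$ is smooth and geometrically integral, and the reductions of the $\sigma_i$ define a dominant rational map $f_b$.

Let $\Gamma_n$ be the normalization of the closure of the image of $(\mathrm{id},f,\ldots,f^n)$ in $\mc X\times_B\cdots\times_B\mc X$, with projections $\pi_0,\ldots,\pi_n$. Let $\hb L$ be $\mc O(1)$ with the Fubini--Study metric. For $0\leq j<n$, there is a nonzero rational section $s_j$ of $a\pi_j^*\mc L-\pi_{j+1}^*\mc L+\Delta$ such that
\[
\pi_j^*\sigma_i=s_j\cdot\pi_{j+1}^*T_i\qquad(0\leq i\leq M),
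\]
where the $T_i$ are the homogeneous coordinates. Since the $T_i$ have no common zero, $s_j$ is regular. We put $E_j=\mathrm{div}(s_j)$. At a complex point, the norm of $s_j$ is $\|\sigma(x)\|/\|x\|^a$, where $x$ represents the image under $\pi_j$. This is bounded independently of $j$ and $n$.

We fix a large positive integer $c$ and put $\hb H=\hb L+c\hb F$. This class is nef and $(\hb H^{d+1})>0$. If $c$ is large enough, then $s_j$ gives a small section of $a\hb H_j-\pi_{j+1}^*\hb L$ whose divisor contains $E_j$. We compute intersection numbers with this section, and drop the horizontal and archimedean contributions, which are nonnegative. For nef $\hb N_1,\ldots,\hb N_d$ on $\Gamma_n$, this gives
\begin{equation}\label{global}
\sum_b\deg b\sum_{V\subset\Gamma_{n,b}}\ord_V(E_j)\,(N_1\cdots N_d\cdot V)\leq a\,(\hb H_j\cdot\hb N_1\cdots\hb N_d).
\end{equation}
Here $V$ runs over the irreducible components of the fiber $\Gamma_{n,b}$. We denote by $m_V$ the multiplicity of $V$ in this fiber.

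Let $U_b\subset X_b$ be the open set on which the formula $[\sigma_0:\cdots:\sigma_M]$ can be applied $n$ times in succession. It is nonempty because $f_b$ is dominant. The map $\pi_0$ is an isomorphism over a neighborhood of $U_b$ in $\mc X$. Thus the closure of $\pi_0^{-1}(U_b)$ is a component $V_0$ of $\Gamma_{n,b}$ with $m_{V_0}=1$, which we call the \emph{main component}. We have $(H_0^{d-k}\cdot H_n^k\cdot V_0)=\deg_k(f_b^n)$, so flatness gives
\begin{equation}\label{loss}
\deg_k(f^n)-\deg_k(f_b^n)=\sum_{V\neq V_0}m_V\,(H_0^{d-k}\cdot H_n^k\cdot V)\geq0 .
\end{equation}
In particular $\lambda_k(f_b)\leq\lambda_k(f)$.

The next lemma compares the multiplicities in \eqref{global} and \eqref{loss}, with no constant depending on $n$.

\begin{lem}\label{Key}
Every component $V\neq V_0$ of $\Gamma_{n,b}$ satisfies
\[
m_V\leq\sum_{j=0}^{n-1}\ord_V(E_j).
\]
\end{lem}

\begin{proof}
Let $V$ be any component, and put $m=m_V$ and $e_j=\ord_V(E_j)$. We assume $e_0+\cdots+e_{n-1}<m$ and prove that $V=V_0$.

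Let $R$ be the local ring of $\Gamma_n$ at the generic point of $V$. It is a discrete valuation ring, say with uniformizer $\varpi$ and residue field $k_V$. The projections $\pi_j$ give $R$-points of $\mc X$. By the definition of $E_j$, we can represent them by primitive vectors $x_j\in R^{M+1}$ satisfying
\[
x_{j+1}=\varpi^{-e_j}\sigma(x_j).
\]
The ring $R/\varpi^m$ is an Artinian local algebra over the residue field $k_b$ of $b$. As $k_b$ is perfect, this algebra has a coefficient field containing $k_b$. We can thus identify $R/\varpi^m$ with $k_V[s]/(s^m)$ as a $k_b$-algebra, with $\varpi$ corresponding to $s$. Since $X_b$ is smooth, the point $x_0\bmod\varpi^m$ lifts to a point of $X_b(k_V[[s]])$. Represent it by a primitive vector $y_0$ with $y_0\equiv x_0\bmod s^m$.

Put $m_j=m-e_0-\cdots-e_{j-1}$. Suppose that $j<n$ and that we have constructed a primitive vector $y_j\equiv x_j\bmod s^{m_j}$. Then $\sigma(y_j)\equiv\sigma(x_j)\bmod s^{m_j}$. Since $e_j<m_j$, the vector $\sigma(y_j)$ has order exactly $e_j$. Hence
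\[
y_{j+1}=s^{-e_j}\sigma(y_j)
\]
is primitive and is congruent to $x_{j+1}$ modulo $s^{m_{j+1}}$.

None of $\sigma(y_0),\ldots,\sigma(y_{n-1})$ is zero, so the generic point of the arc $y_0$ lies in $U_b$. Therefore the arc $(y_0,\ldots,y_n)$ lies in the image of $V_0$ in $X_b^{n+1}$. As $m_n\geq1$, its closed point is the image of the generic point of $V$. The map $\Gamma_{n,b}\to X_b^{n+1}$ is finite and $\dim V=\dim V_0=d$, so $V$ and $V_0$ have the same image. Thus $V$ meets $\pi_0^{-1}(U_b)$, and $V=V_0$.
\end{proof}

\begin{prop}\label{Count}
For $0\leq k\leq d$ and $n\geq1$, we have
\[
\sum_b\big(\deg_k(f^n)-\deg_k(f_b^n)\big)\deg b\leq a\sum_{j=0}^{n-1}\big(\hb H_0^{d-k}\cdot\hb H_j\cdot\hb H_n^k\big).
\]
In particular, for each $n$ there are only finitely many $b$ with $\deg_k(f_b^n)\neq\deg_k(f^n)$.
\end{prop}

\begin{proof}
Insert Lemma \ref{Key} in \eqref{loss}, sum over $b$, and apply \eqref{global} for each $j$. The last assertion holds because each nonzero term is at least $\log2$.
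\end{proof}

Since $\lambda_d(f)=\deg_d(f)/(H^d)$, it follows that $\lambda_d(f_b)=\lambda_d(f)$ for all but finitely many $b$.

\section{Uniform growth of degrees}\label{SecUnif}

We use the following numerical form of Dang's generalization of Siu's inequality.

\begin{thm}[\cite{Dan20}, Theorem 3.4.4]\label{Dang}
Let $L_1,\ldots,L_d,N$ be nef classes on a projective variety of dimension $d$ over an algebraically closed field, with $(N^d)>0$. For $0\leq r\leq d$,
\[
(L_1\cdots L_d)\,(N^d)\leq c_d\,(L_1\cdots L_r\cdot N^{d-r})\,(N^r\cdot L_{r+1}\cdots L_d),
\]
where $c_d\geq1$ depends only on $d$.
\end{thm}

We also need a form of Ptolemy's inequality. For intersection numbers it appears, for example, in \cite{HHM25}.

\begin{lem}\label{Ptolemy}
Let $q$ be a real symmetric bilinear form with at most one positive eigenvalue. Let $x,x',y,y'$ be vectors all of whose mutual products and squares are nonnegative. Then
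\[
\Big|\sqrt{q(x,y)q(x',y')}-\sqrt{q(x,y')q(x',y)}\Big|\leq\sqrt{q(x,x')q(y,y')}.
\]
\end{lem}

\begin{proof}
Denote the three square roots by $u,v,w$. Replace the diagonal of the Gram matrix of $x,x',y,y'$ by zero. This subtracts a positive semidefinite matrix, so the new matrix still has at most one positive eigenvalue. Its trace is zero, so its determinant is at most zero. This determinant equals
\[
-(u+v+w)(-u+v+w)(u-v+w)(u+v-w).
\]
If $|u-v|>w$, exactly one of the four factors is negative and the others are positive, which is a contradiction.
\end{proof}

The next estimate is of the type proved in \cite{HJ26} and \cite{Hu26}. We give a proof in order to control the constant.

\begin{lem}\label{Turan}
Let $1\leq k\leq d-1$. There is a constant $C$ such that for $g=f$, for every $g=f_b$, and for all $n\geq1$,
\[
\left|\log\frac{\deg_k(g^{n+1})\deg_k(g^{n-1})}{\deg_k(g^n)^2}\right|
\leq C\,\frac{\sqrt{\deg_{k-1}(g^n)\deg_{k+1}(g^n)}}{\deg_k(g^n)} .
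\]
\end{lem}

\begin{proof}
In this proof $H_j=(g^j)^*H$. By Theorem \ref{Dang} with $r=1$, replacing a factor $H_j$ by $H_{j+1}$ in an intersection number of nef classes multiplies it by at most $c_d\deg_1(g)$. The opposite replacement multiplies it by at most $c_d\deg_{d-1}(g)$. By \eqref{loss}, both factors are bounded independently of $b$. Hence the numbers
\[
Q(r,s)=\big(H_0^{d-k-r}\cdot H_1^r\cdot H_n^{k-s}\cdot H_{n+1}^s\big),\qquad 0\leq r\leq d-k,\quad 0\leq s\leq k,
\]
satisfy $Q(r,s)\geq C^{-1}\deg_k(g^n)$.

For $r<d-k$ and $s<k$, consider the form
\[
q(x,y)=\big(x\cdot y\cdot H_0^{d-k-r-1}\cdot H_1^r\cdot H_n^{k-s-1}\cdot H_{n+1}^s\big)
\]
on divisor classes. By the Hodge index theorem it has at most one positive eigenvalue. The same replacements as above give
\[
q(H_0,H_1)\leq C\deg_{k-1}(g^n),\qquad q(H_n,H_{n+1})\leq C\deg_{k+1}(g^n).
\]
We apply Lemma \ref{Ptolemy} to $H_0,H_1,H_n,H_{n+1}$ and use $|\log(u/v)|\leq|u-v|/\min\{u,v\}$. This gives
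\[
\left|\log\frac{Q(r,s+1)Q(r+1,s)}{Q(r,s)Q(r+1,s+1)}\right|
\leq C\,\frac{\sqrt{\deg_{k-1}(g^n)\deg_{k+1}(g^n)}}{\deg_k(g^n)} .
\]
The product of the ratios on the left over all $r$ and $s$ is
\[
\frac{Q(0,k)\,Q(d-k,0)}{Q(0,0)\,Q(d-k,k)}
=\frac{\deg_k(g^{n+1})\cdot\lambda_d(g)\deg_k(g^{n-1})}{\deg_k(g^n)\cdot\lambda_d(g)\deg_k(g^n)},
\]
and the lemma follows.
\end{proof}

\begin{prop}\label{Uniform}
Let $k$ be a break of $f$ and let $\theta_k<\theta<1$. There are a finite set $\Sigma\subset B$ and a constant $C$ such that for $g=f$, for every $g=f_b$ with $b\notin\Sigma$, and for all $n\geq0$,
\begin{equation}\label{ratio}
\left|\log\frac{\deg_k(g^{n+1})}{\deg_k(g^n)}-\log\lambda_k(g)\right|\leq C\theta^n
\end{equation}
and
\begin{equation}\label{pure}
C^{-1}\lambda_k(g)^n\leq\deg_k(g^n)\leq C\lambda_k(g)^n .
\end{equation}
\end{prop}

\begin{proof}
Choose $\nu<\lambda_k$ with $\theta\nu>\sqrt{\lambda_{k-1}\lambda_{k+1}}$, and put $r_n(g)=\log\big(\deg_k(g^{n+1})/\deg_k(g^n)\big)$. Since $\deg_{k\pm1}(g^n)\leq\deg_{k\pm1}(f^n)$, Lemma \ref{Turan} gives a constant $C'$ with
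\begin{equation}\label{second}
|r_n(g)-r_{n-1}(g)|\leq C'\,\frac{(\theta\nu)^n}{\deg_k(g^n)}
\end{equation}
for $g=f$ and every $g=f_b$. For $g=f$ the right side is summable. So $r_n(f)$ converges, and its limit must be $\log\lambda_k$. We can therefore fix $n_0$ such that
\[
\deg_k(f^{n_0})\geq\nu^{n_0},\qquad r_{n_0}(f)\geq\log\nu+C'\sum_{n>n_0}\theta^n .
\]
By Proposition \ref{Count}, there is a finite set $\Sigma$ outside which $\deg_k(f_b^n)=\deg_k(f^n)$ for all $n\leq n_0+1$.

Let $g=f$, or $g=f_b$ with $b\notin\Sigma$. We claim that $\deg_k(g^n)\geq\nu^n$ for all $n\geq n_0$. Suppose this holds for the integers from $n_0$ to $n$. Then \eqref{second} gives
\[
r_n(g)\geq r_{n_0}(f)-C'\sum_{i=n_0+1}^{n}\theta^i\geq\log\nu,
\]
so it holds for $n+1$. This proves the claim.

Consequently $|r_n(g)-r_{n-1}(g)|\leq C'\theta^n$ for $n>n_0$. The limit of $r_n(g)$ is $\log\lambda_k(g)$, so \eqref{ratio} holds for $n\geq n_0$. It holds for $n<n_0$ after enlarging $C$, because then $r_n(g)=r_n(f)$ and $\nu\leq\lambda_k(g)\leq\lambda_k$. Summing \eqref{ratio} over $n$ gives \eqref{pure}.
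\end{proof}

\section{Upper bounds of mixed arithmetic degrees}\label{SecMixed}

We now estimate the right side of Proposition \ref{Count}. Over a number field our tool is the following theorem of Song. Over a function field the same statement is Theorem \ref{Dang} in dimension $d+1$.

\begin{thm}[\cite{Son23}, Corollary 2.6]\label{Song}
Let $\hb L_1,\ldots,\hb L_{d+1},\hb N$ be nef classes on a model, with $(\hb N^{d+1})>0$. For $0\leq r\leq d+1$,
\[
(\hb L_1\cdots\hb L_{d+1})\,(\hb N^{d+1})\leq c_{d+1}\,(\hb L_1\cdots\hb L_r\cdot\hb N^{d+1-r})\,(\hb N^r\cdot\hb L_{r+1}\cdots\hb L_{d+1}),
\]
where $c_{d+1}\geq1$ depends only on $d$.
\end{thm}

For $0\leq k\leq d+1$ we put $\hdeg_k(f^n)=(\hb H_0^{d+1-k}\cdot\hb H_n^k)$. In particular,
\[
\hdeg_0(f^n)=(\hb H^{d+1}),\qquad \hdeg_{d+1}(f^n)=\lambda_d^n\,(\hb H^{d+1}).
\]
The relative degree formula \cite[Theorem 3.2]{Son23} says that $\hdeg_k(f^n)^{1/n}$ tends to $\max\{\lambda_{k-1},\lambda_k\}$. We need an upper bound without a subexponential factor. We obtain it by applying the twisting argument of that proof at either end of the orbit.

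\begin{lem}\label{Twist}
Let $1\leq k\leq d$ and $\rho>\min\{\lambda_{k-1},\lambda_k\}$. If $\deg_{k-1}(f^n)$ and $\deg_k(f^n)$ are $O(\rho^n)$, then so is $\hdeg_k(f^n)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{Song} to $\hb H_0^{d+1-k}\cdot\hb H_{l+m}^k$, with $\hb N=\hb H_l+t\hb F$ and $t\geq1$. We have
\begin{align*}
(\hb N^{d+1})&\geq t\lambda_d^l,\\
(\hb H_0^{d+1-k}\cdot\hb N^k)&=\hdeg_k(f^l)+kt\deg_{k-1}(f^l),\\
(\hb N^{d+1-k}\cdot\hb H_{l+m}^k)&=\lambda_d^l\big(\hdeg_k(f^m)+(d+1-k)t\deg_k(f^m)\big).
\end{align*}
Hence, with $C'$ depending only on $d$,
\[
\hdeg_k(f^{l+m})\leq\frac{C'}{t}\big(\hdeg_k(f^l)+t\deg_{k-1}(f^l)\big)\big(\hdeg_k(f^m)+t\deg_k(f^m)\big).
\]
Fix $r\geq1$ and an integer $t\geq\max\{1,\hdeg_k(f^r)\}$. Taking $(l,m)=(n,r)$ and $(l,m)=(r,n)$, we get
\begin{align*}
\hdeg_k(f^{n+r})&\leq2C'\deg_k(f^r)\big(\hdeg_k(f^n)+t\deg_{k-1}(f^n)\big),\\
\hdeg_k(f^{n+r})&\leq2C'\deg_{k-1}(f^r)\big(\hdeg_k(f^n)+t\deg_k(f^n)\big).
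\end{align*}
Choose $r$ such that $2C'\min\{\deg_{k-1}(f^r),\deg_k(f^r)\}\leq\rho^r/2$. Then $u_n=\rho^{-n}\hdeg_k(f^n)$ satisfies $u_{n+r}\leq u_n/2+C$, so it is bounded.
\end{proof}

Mixed degrees are controlled by cutting the orbit at each index. Compare \cite{Xie24} for the geometric case.

\begin{lem}\label{Mixed}
For integers $0=j_0\leq j_1\leq\cdots\leq j_{d+1}$, we have
\begin{align*}
(\hb H_{j_1}\cdots\hb H_{j_{d+1}})&\leq C\prod_{r=0}^{d}\hdeg_{d+1-r}(f^{j_{r+1}-j_r}),\\
(H_{j_1}\cdots H_{j_d})&\leq C\prod_{r=0}^{d-1}\deg_{d-r}(f^{j_{r+1}-j_r}).
\end{align*}
\end{lem}

\begin{proof}
Put $P_r=\lambda_d^{-j_r}(\hb H_{j_r}^r\cdot\hb H_{j_{r+1}}\cdots\hb H_{j_{d+1}})$. Then $P_0$ is the number to be estimated and $P_{d+1}=(\hb H^{d+1})$. Theorem \ref{Song} with $\hb N=\hb H_{j_{r+1}}$ gives
\[
P_r\,(\hb H^{d+1})\leq c_{d+1}\,\hdeg_{d+1-r}(f^{j_{r+1}-j_r})\,P_{r+1}.
\]
The first inequality follows by induction. The second follows from Theorem \ref{Dang} in the same way.
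\end{proof}

\begin{thm}\label{All2}
For every $0\leq k\leq d$ and every $\kappa>\kappa_k$, we have
\[
\sum_b\big(\lambda_k(f)-\lambda_k(f_b)\big)^{\kappa}\deg b<\infty .
\]
\end{thm}

\begin{proof}
Put $\varepsilon_k(b)=\log\lambda_k(f)-\log\lambda_k(f_b)$. Since $\lambda_k(f)-\lambda_k(f_b)\leq\lambda_k\varepsilon_k(b)$, it suffices to show that $\sum_b\varepsilon_k(b)^\kappa\deg b$ converges. For $k=0$ and $k=d$, almost all terms vanish.

Suppose that $0<k<d$ is not a break, and let $i<k<j$ be as in Definition \ref{DefKappa}. The function $l\mapsto\log\lambda_l(f)$ is affine on $[i,j]$, while $l\mapsto\log\lambda_l(f_b)$ is concave. Thus $\varepsilon_k(b)\leq\max\{\varepsilon_i(b),\varepsilon_j(b)\}$. We may therefore assume that $k$ is a break.

Fix $\theta_k<\theta<1$ and $R>R_k$. By Lemma \ref{Mixed}, and Lemma \ref{Twist} with $\rho=R\lambda_k$,
\[
(\hb H_0^{d-k}\cdot\hb H_j\cdot\hb H_n^k)\leq C\,\hdeg_{k+1}(f^j)\,\hdeg_k(f^{n-j})\leq C(R\lambda_k)^n
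\]
for $0\leq j\leq n$. Proposition \ref{Count} and \eqref{pure} now give
\begin{equation}\label{relloss}
\sum_b\left(1-\frac{\deg_k(f_b^n)}{\deg_k(f^n)}\right)\deg b\leq CnR^n .
\end{equation}

Let $0<\varepsilon\leq1/2$. Let $n\geq1$ be the least integer with $C\theta^{n-1}\leq\varepsilon/4$, where $C$ is the constant of \eqref{ratio}. If $b\notin\Sigma$ and $\varepsilon_k(b)\geq\varepsilon$, then \eqref{ratio}, applied to $f$ and $f_b$, yields
\[
\frac{\deg_k(f_b^n)}{\deg_k(f^n)}\leq e^{-\varepsilon/2}\,\frac{\deg_k(f_b^{n-1})}{\deg_k(f^{n-1})}\leq1-\frac{\varepsilon}{4}.
\]
Since $n=\log(1/\varepsilon)/\log(1/\theta)+O(1)$, we deduce from \eqref{relloss} that
\[
\sum_{\varepsilon_k(b)\geq\varepsilon}\deg b\leq C\log(1/\varepsilon)\,\varepsilon^{-1-\log R/\log(1/\theta)} .
\]
Choose $\theta$ and $R$ such that $1+\log R/\log(1/\theta)<\kappa$. Summation over the ranges $2^{-i-1}\leq\varepsilon_k(b)<2^{-i}$ completes the proof.
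\end{proof}

\begin{cor}\label{CorMax}
For every $\kappa>1$, we have $\sum_b(\lambda(f)-\lambda(f_b))^\kappa\deg b<\infty$.
\end{cor}

\begin{proof}
Let $k$ be the least integer with $\lambda_k=\lambda(f)$. Either $k\in\{0,d\}$, or $k$ is a break with $R_k=1$. In both cases $\kappa_k=1$. Since $0\leq\lambda(f)-\lambda(f_b)\leq\lambda_k(f)-\lambda_k(f_b)$, Theorem \ref{All2} applies.
\end{proof}

\section{The cohomologically hyperbolic case}\label{SecHyp}

In this section $f$ is cohomologically hyperbolic, and $p$ is the integer with $\lambda_p=\lambda(f)$. We write $\lambda=\lambda_p$. As $\lambda_1\geq1=\lambda_0$, we have $p\geq1$. If $p=d$, then $\lambda(f_b)=\lambda$ for almost all $b$. So we assume $1\leq p\leq d-1$, and then $p$ is a break.

If $\log\lambda_p$ drops by $\varepsilon$ at $b$, then half of the degree is lost on an orbit segment of length about $1/\varepsilon$. We will show that, for most $b$, a definite contribution to \eqref{global} then appears on every segment of this length in an arbitrarily long orbit. To pass from one segment to all of them, we use the bigness criterion of Siu and Yuan.

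\begin{thm}[\cite{Siu93}; \cite{Yua08}, Theorem 2.2]\label{Yuan}
Let $\hb A$ and $\hb A'$ be nef classes on a model such that $(\hb A^{d+1})>(d+1)(\hb A^d\cdot\hb A')$. Then $\hb A-\hb A'$ is big. In particular, some positive multiple of it has a nonzero small section.
\end{thm}

\begin{lem}\label{Decay}
There is $0<\eta<1$ such that the following estimates hold.
\begin{enumerate}
\item Every intersection number $(\hb H_{j_1}\cdots\hb H_{j_{d+1}})$ or $(H_{j_1}\cdots H_{j_d})$ with indices in $[0,n]$ is $O(\lambda^n)$.
\item Let $1\leq m\leq n/2$, and suppose that all indices lie in $\{0,n\}\cup[m,n-m]$. If at least two of them lie in $[m,n-m]$, then $(\hb H_{j_1}\cdots\hb H_{j_{d+1}})=O(\eta^m\lambda^n)$. If at least one does, then $(H_{j_1}\cdots H_{j_d})=O(\eta^m\lambda^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\eta<1$ with $\eta\lambda>\lambda_k$ for all $k\neq p$. By \eqref{pure}, $\deg_p(f^n)=O(\lambda^n)$, and $\deg_k(f^n)=O((\eta\lambda)^n)$ for $k\neq p$. By Lemma \ref{Twist} and the formulas for $\hdeg_0$ and $\hdeg_{d+1}$, the number $\hdeg_k(f^n)$ is $O(\lambda^n)$ for $k\in\{p,p+1\}$ and $O((\eta\lambda)^n)$ for all other $k$.

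For $0\leq i<n$, let $k(i)$ be the number of indices $j_s$ with $j_s>i$. Since $\eta\lambda>1$, Lemma \ref{Mixed} gives the bound $O(\eta^{\ell}\lambda^n)$ for both kinds of intersection numbers. Here $\ell$ is the number of $i$ with $k(i)\notin\{p,p+1\}$ for the first kind, and the number of $i$ with $k(i)\neq p$ for the second kind. This proves (1).

In the situation of (2), the function $k(i)$ is constant on $0\leq i<m$ and on $n-m\leq i<n$. Its two values differ by the number of indices in $[m,n-m]$. Hence $\ell\geq m$.
\end{proof}

We put $\gamma_n=\hb H_0^{d-p}\cdot\hb H_n^p$. For $0\leq j<n$, we define
\[
e_j(b,n)=\frac{1}{\deg_p(f^n)}\sum_{V\subset\Gamma_{n,b}}\ord_V(E_j)\,(H_0^{d-p}\cdot H_n^p\cdot V)\geq0 .
\]
By Lemma \ref{Decay}(1), \eqref{pure} and \eqref{global}, there is a constant $C_1$ such that
\begin{equation}\label{budget}
(\hb H_j\cdot\gamma_n)\leq C_1\deg_p(f^n)\quad(0\leq j\leq n),\qquad
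\sum_be_j(b,n)\deg b\leq C_1\quad(0\leq j<n).
\end{equation}
When $n$ is a square, we put $J_n=\{j\in\mb Z:\sqrt n\leq j<n-\sqrt n\}$ and $J_n'=\{0,\ldots,n-1\}\setminus J_n$.

\begin{prop}\label{Spread}
There are constants $c_0>0$ and $n_1$ with the following property. Let $n\geq n_1$ be a square, and suppose that $b$ satisfies
\begin{equation}\label{hypb}
\deg_p(f_b^n)\leq\frac12\deg_p(f^n),\qquad\sum_{j\in J_n'}e_j(b,n)\leq\frac14 .
\end{equation}
Then for every $N\geq n$ and every $0\leq i\leq N-n$,
\[
\sum_{j=i}^{i+n-1}e_j(b,N)\geq c_0 .
\]
\end{prop}

\begin{proof}
Put $E=\sum_{j\in J_n}E_j$. Let $\Gamma_n'$ be the normalized blow-up of $\Gamma_n$ along the ideal $\mc O(-E)+\mc O(-\Gamma_{n,b})$. This ideal defines an effective Cartier divisor $\Phi$ on $\Gamma_n'$, which is bounded above by the fiber over $b$. The push-forward of $\Phi$ to $\Gamma_n$ has coefficient $\min\{\ord_V(E),m_V\}$ along a component $V$. For $V\neq V_0$, Lemma \ref{Key} gives
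\[
\min\{\ord_V(E),m_V\}\geq m_V-\sum_{j\in J_n'}\ord_V(E_j).
\]
By \eqref{loss} and \eqref{hypb}, it follows that
\begin{equation}\label{Phi}
(\Phi\cdot\gamma_n)\geq\frac14\deg_p(f^n)\deg b\geq C^{-1}\lambda^n\deg b .
\end{equation}

On $\Gamma_n'$, consider the nef classes
\[
\hb U=\hb H_0+\hb H_n,\qquad \hb D=a\sum_{j\in J_n}\hb H_j+(\deg b)\hb F .
\]
We claim that $\hb D-\Phi$ is nef as well. It has the same curvature as $\hb D$. Its degree on a horizontal curve is at least that of $a\sum_{j\in J_n}\hb H_j$, since $\Phi$ is bounded by the fiber. Finally, $\mc D-\Phi$ is a quotient of the direct sum of $\mc D-E$ and $\mc D-\Gamma_{n,b}$. Up to line bundles coming from $B$, these are $\sum_{j\in J_n}\pi_{j+1}^*\mc L$ and $a\sum_{j\in J_n}\pi_j^*\mc L$. Both are globally generated, so $\mc D-\Phi$ has nonnegative degree on vertical curves. This proves the claim.

Let $c_0>0$ be a rational number, to be chosen below, and put
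\[
\hb A=\hb U+n\hb D,\qquad \hb A'=n(\hb D-\Phi)+2c_0n(\deg b)\hb F .
\]
We have $(\hb A^{d+1})\geq(d+1)n(\hb U^d\cdot\hb D)$ and $(\hb A^d\cdot\Phi)\geq(\gamma_n\cdot\Phi)$. Therefore
\begin{equation}\label{volume}
\frac{(\hb A^{d+1})-(d+1)(\hb A^d\cdot\hb A')}{(d+1)n}
\geq(\Phi\cdot\gamma_n)-\big((\hb A^d-\hb U^d)\cdot\hb D\big)-2c_0(A^d)\deg b .
\end{equation}
Each monomial of $(\hb A^d-\hb U^d)\cdot\hb D$ has at least two factors coming from $\hb D$. If two of them are $\hb F$, it vanishes. If exactly one is $\hb F$, it is an intersection number on the generic fiber with at least one index in $J_n$. Otherwise it has at least two indices in $J_n$. So Lemma \ref{Decay} gives
\[
\big((\hb A^d-\hb U^d)\cdot\hb D\big)=O\big(n^{2d+1}\eta^{\sqrt n}\lambda^n\deg b\big).
\]
It also gives
\[
(A^d)=(U^d)+O\big(n^{2d}\eta^{\sqrt n}\lambda^n\big)=O(\lambda^n).
\]
In view of \eqref{Phi}, we can choose $c_0$ and $n_1$, independently of $b$, such that the right side of \eqref{volume} is positive for $n\geq n_1$. By Theorem \ref{Yuan}, a positive multiple of
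\begin{equation}\label{bigclass}
\hb H_0+\hb H_n+n\Phi-2c_0n(\deg b)\hb F
\end{equation}
has a nonzero small section.

Now let $0\leq i\leq N-n$. The projections $\pi_i,\ldots,\pi_{i+n}$ define a dominant generically finite morphism $\Gamma_N\to\Gamma_n$. It pulls $\hb H_j$ back to $\hb H_{i+j}$ and $E_j$ back to $E_{i+j}$. After a birational modification of $\Gamma_N$, it lifts to $\Gamma_n'$. Let $\Phi_i$ be the pull-back of $\Phi$. The small section pulls back to a nonzero small section, so the pull-back of \eqref{bigclass} has nonnegative intersection with $\gamma_N$. With \eqref{budget}, this gives
\[
n(\Phi_i\cdot\gamma_N)\geq(2c_0n\deg b-2C_1)\deg_p(f^N).
\]
After enlarging $n_1$, we get $(\Phi_i\cdot\gamma_N)\geq c_0\deg_p(f^N)\deg b$.

On the other hand, the push-forward of $\Phi_i$ to $\Gamma_N$ lies over $b$, and its coefficient along $V$ is at most $\sum_{j\in J_n}\ord_V(E_{i+j})$. Thus
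\[
(\Phi_i\cdot\gamma_N)\leq\deg_p(f^N)\deg b\sum_{j=i}^{i+n-1}e_j(b,N),
\]
and the proposition follows.
\end{proof}

\begin{thm}\label{Hyp2}
If $f$ is cohomologically hyperbolic, then
\[
\sum_b\big(\lambda(f)-\lambda(f_b)\big)\deg b<\infty .
\]
\end{thm}

\begin{proof}
Put $\varepsilon(b)=\log\lambda-\log\lambda_p(f_b)$. It suffices to prove that $\sum_b\varepsilon(b)\deg b$ converges. We only need to consider the points $b\notin\Sigma$ with $\varepsilon(b)>0$. By \eqref{pure}, there is a constant $C_0>0$ such that
\[
n\varepsilon(b)\geq C_0\quad\Longrightarrow\quad\deg_p(f_b^n)\leq\frac12\deg_p(f^n).
\]
Let $n_b$ be the least power of $4$ with $n_b\varepsilon(b)\geq C_0$. By Proposition \ref{Count}, each value of $n_b$ is taken only finitely often. After discarding finitely many points, we may assume that $n_b\geq\max\{n_1,16\}$. Then $\varepsilon(b)\leq4C_0/n_b$ by minimality.

We first consider the points for which the second condition of \eqref{hypb} fails with $n=n_b$. The set $J_n'$ has $2\sqrt n$ elements. By \eqref{budget}, the points of this kind with $n_b=n$ have total degree at most $8C_1\sqrt n$. Their contribution to $\sum_b\varepsilon(b)\deg b$ is at most $32C_0C_1/\sqrt n$, and this is summable over the powers of $4$.

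Let $\mc S$ be any finite set of the remaining points. Choose a power $N$ of $4$ with $N\geq n_b$ for all $b\in\mc S$. For $b\in\mc S$, we apply Proposition \ref{Spread} with $n=n_b$ and $i=0,n_b,2n_b,\ldots,N-n_b$. This gives
\[
\frac1N\sum_{j=0}^{N-1}e_j(b,N)\geq\frac{c_0}{n_b}\geq\frac{c_0}{4C_0}\,\varepsilon(b).
\]
Multiplying by $\deg b$, summing over $\mc S$, and using \eqref{budget}, we obtain
\[
\sum_{b\in\mc S}\varepsilon(b)\deg b\leq\frac{4C_0C_1}{c_0}.
\]
This bound does not depend on $\mc S$, which proves the theorem.
\end{proof}

\section{The optimality of the exponent}\label{SecSharp}

To produce many parameters with a relatively large drop, we contract a line to a point whose orbit depends on the parameter with rapidly growing degree. For an integer $\delta\geq3$, consider the self-map of $\mb P^2$ over $\mb C(t)$ given by
\[
f([x:y:z])=[\,tz^{\delta+1}:x^\delta y:z^{\delta+1}+x^\delta z+x^\delta y\,].
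\]

\begin{thm}\label{Sharp2}
We have $\lambda_1(f)=\delta+1$ and $\lambda_2(f)=\delta$. Moreover,
\[
\sum_{b\in\mb C^*}\big(\lambda(f)-\lambda(f_b)\big)^\kappa=\infty\qquad\text{for }\ 0<\kappa<\frac{\log\delta}{\log(\delta+1)} .
\]
\end{thm}

\begin{proof}
The map $f$ is the monomial map $[x^\delta z:x^\delta y:z^{\delta+1}]$ followed by the linear automorphism $[u:v:w]\mapsto[tw:v:u+v+w]$. On the torus, the monomial map is $(x,y)\mapsto(x^\delta,x^\delta y)$, which is \'etale of degree $\delta$. Hence $\lambda_2(f)=\lambda_2(f_b)=\delta$ for all $b\in\mb C^*$.

The indeterminacy points of $f$ are $[1:0:0]$ and $[0:1:0]$. The only contracted curves are the lines $\{z=0\}$ and $\{x=0\}$, with
\[
\{z=0\}\mapsto[0:1:1]\mapsto[t:0:1],\qquad\{x=0\}\mapsto[t:0:1].
\]
The line $\{y=0\}$ is invariant. On it, the orbit of $[t:0:1]$ consists of the points $[u_n:0:1]$, where
\[
u_1=t,\qquad u_{n+1}=\frac{t}{1+u_n^\delta}.
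\]
Each $u_n$ is a rational function with finite positive values for real $t>0$. Thus no curve is sent to an indeterminacy point by an iterate of $f$. The iterates of the homogeneous formula for $f$ therefore have no common factor, and $\lambda_1(f)=\delta+1$. We write $\lambda=\delta+1$.

Let $D_n$ be the degree of $u_n$. From $D_1=1$ and $D_{n+1}\geq\delta D_n-1$, we get $D_n\geq\delta^{n-1}/2$. By the Riemann--Hurwitz formula, the $\delta$ solutions of $u^\delta=-1$ have at least $\delta D_n-(2D_n-2)$ distinct preimages under $u_n$ in $\mb P^1(\mb C)$. So the set
\[
W_n=\{b\in\mb C^*:u_n(b)^\delta=-1\}
\]
has at least $\delta^{n-1}/2$ elements.

Let $b\in W_n$, and let $j\leq n$ be the least integer with $u_j(b)^\delta=-1$. Then $u_1(b),\ldots,u_j(b)$ are finite, and $f_b^{j+1}$ sends a general point of $\{x=0\}$ to the indeterminacy point $[1:0:0]$. Hence the $(n+2)$-th iterate of the homogeneous formula for $f_b$ is divisible by $x$. Degrees of self-maps of $\mb P^2$ are submultiplicative, so
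\[
\lambda_1(f_b)\leq(\lambda^{n+2}-1)^{1/(n+2)}\leq\lambda-\frac{1}{(n+2)\lambda^{n+1}} .
\]
Since $\lambda_2(f_b)=\lambda-1$, the same bound holds for $\lambda(f_b)$. For every $n$, we conclude that
\[
\sum_{b\in\mb C^*}\big(\lambda(f)-\lambda(f_b)\big)^\kappa\geq\frac{\delta^{n-1}}{2(n+2)^\kappa\lambda^{(n+1)\kappa}} .
\]
The right side tends to infinity when $\lambda^\kappa<\delta$.
\end{proof}

Letting $\delta\to\infty$ proves Theorem \ref{Sharp}. We know of no example in which an exponent larger than $1$ is needed, for any dynamical degree. Our argument loses a power of $\varepsilon$ when $R_k>1$, because the mixed arithmetic degrees in Proposition \ref{Count} then grow faster than $\deg_k(f^n)$. This leaves the following question.

\begin{prb}
Does $\sum_b(\lambda_k(f)-\lambda_k(f_b))\deg b$ converge for every dominant rational self-map $f$ and every $k$?
\end{prb}

\end{document}
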